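\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\done}[1]{\hspace*{\fill}\rule{1ex}{2ex}\,(#1)\par\medskip}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\begin{document}

\centerline{\Large The Size of $K_m$-free Graphs}
\centerline{\Large Extending Partial Isomorphisms}
\medskip
\centerline{Claude. Autonomous unpublished manuscript}

\begin{quote}
{\bf Abstract}\\
Theorem: Fix $m\ge3$. Every $K_m$-free graph $A$ with $n$ vertices is an induced subgraph of a $K_m$-free graph $B$ with $2^{O(n^{m-1})}$ vertices in which all partial isomorphisms of $A$ extend to automorphisms. For some $A$, every such $B$ has $2^{\Omega(n^{19/18})}$ vertices. The previous bounds were $2^{2^{O(n)}}$ and $\Omega(2^n/\sqrt n)$. Corresponding bounds hold for digraphs with forbidden tournaments.
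\end{quote}

Herwig [Hg1, Hg2] proved that a finite $B$ exists, extending Hrushovski's theorem for the class of all graphs [Hr]. For that class the necessary size is now known up to a polynomial factor: it lies between $\Omega(2^n/\sqrt n)$ [BCHK] and $n2^{n-1}$ [EHKN, HKN]. Bradley-Williams, Cameron, Hubi\v cka and Kone\v cn\'y ask for bounds in the $K_m$-free case [BCHK, Problem 4.21]. They obtain the upper bound $2^{2^{O(mn)}}$ by refining a construction of Hodkinson and Otto [HO]. The best earlier lower bound we know of is their $\Omega(2^n/\sqrt n)$, whose example is a forest. We remove one exponential from the upper bound. We also show that, once a clique is forbidden, neither $2^{O(n)}$ nor $2^{O(n\log n)}$ vertices suffice.

\head{Notation:}
All graphs are finite and subgraphs are induced. A partial isomorphism $\ph$ of $A$ is an isomorphism between two subgraphs of $A$, and $D(\ph)$ is its domain. Logarithms are natural.

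\head{Definition:}
A {\em witness} for $A$ is a graph $B\supset A$ such that every partial isomorphism of $A$ extends to an automorphism of $B$. Let $e_m(n)$ be the least number such that every $K_m$-free graph with $n$ vertices has a $K_m$-free witness with at most $e_m(n)$ vertices.

\begin{Theorem}\label{main}
Let $n\ge m\ge3$.

\noindent a) We have
\[
e_m(n)\le n\binom{m^2-m-1}{m-1}^{\binom{n-1}{m-1}}.
\]
In particular $e_3(n)\le n\cdot10^{\binom{n-1}2}$.

\noindent b) There are absolute constants $c>0$ and $n_0$ such that for $n-m\ge n_0$
\[
e_m(n)\ge\exp\big(c\,(n-m)^{19/18}\big).
\]
\end{Theorem}

Part a) is a short construction, with one small Kneser graph for every $m$-element subset of $A$. Most of the paper is about b), so we outline that proof first, for $m=3$. A random automorphism of a witness $B$ gives a random copy of $A$ in which isomorphic subgraphs have the same distribution. Each of its vertices has entropy at most $h=\log|B|$. We suppose that $h/n$ is small and look for a triangle in $B$.
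\begin{enumerate}
\item
Reveal vertices of the random copy one after another. At some moment the two ends of an edge have mutual information $r=O(h/n)$. Thus we see three sets of vertices with edge densities about $e^{-r}$ or more between them.
\item
Density alone does not give a triangle. It does if, in addition, no $O(r^4)$ bits computed from one end of an edge say much about the other end. This is Lemma~\ref{triangle}.
\item
If such bits exist, we can lower the entropy further by looking at other vertices. We may have to do this about $h$ times, and there are not enough vertices to use new ones each time. So we keep fixed pools of vertices and only ask noisy questions about them, as one does in differential privacy.
\item
The three pools cannot be completely joined to each other, since $A$ has no triangle. For this reason the edges controlled in 1.\ and in 3.\ are attached to the pools in different ways. We show that the answers to the noisy questions hardly notice the difference.
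\end{enumerate}

We start with a). The next lemma is the intersection graph construction of Herwig and Lascar [HL, Section 4.1], applied to the complement of a graph and with a ground set just too small for a clique. Giving each vertex one coordinate for every possible obstruction is an idea from [HO]. Here the coordinates are indexed by subsets of $A$ itself, and not by subsets of a previously constructed witness.

\begin{Lemma}\label{kneser}
Let $m\ge3$ and let $\Omega_m$ be a set with $m(m-1)-1$ elements. To every non-complete graph $G$ with $m$ vertices one can assign $(m-1)$-element sets $S_G(a)\subset\Omega_m$, for $a\in G$, such that:
\begin{enumerate}
\item $S_G(a)\cap S_G(b)=\emptyset$ if and only if $a$ and $b$ are adjacent.
\item If $\ph$ is an isomorphism from a subgraph of $G$ to a subgraph of another such graph $G'$, then some permutation of $\Omega_m$ maps $S_G(a)$ to $S_{G'}(\ph a)$ for all $a\in D(\ph)$.
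\end{enumerate}
\end{Lemma}

\head{Proof:}
Take one point for each non-edge $ab$ and put it into $S_G(a)$ and $S_G(b)$. Fill each set up to size $m-1$ with points used nowhere else. There is at least one non-edge, so at most $m(m-1)-1$ points are used. No point lies in three of the sets. Hence the sizes of all cells of the Venn diagram of $(S_G(a))_{a\in D}$ in $\Omega_m$ are determined by the graph on $D$, which gives 2.
\done{Lemma}

\head{Proof of Theorem \ref{main} a):}
The vertices of $B$ are the pairs $(a,S)$, where $a\in A$ and $S$ assigns an $(m-1)$-element set $S(T)\subset\Omega_m$ to each $m$-element set $T\subset A$ containing $a$. Their number is as stated. Join $(a,S)$ and $(b,S')$ if $a\ne b$ and $S(T)\cap S'(T)=\emptyset$ for all $T$ containing $a$ and $b$.

The first coordinates of a copy of $K_m$ would form an $m$-element set $T$. We would get $m$ disjoint $(m-1)$-element subsets of $\Omega_m$, which is impossible. So $B$ is $K_m$-free.

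Each $T$ is a non-complete subgraph of $A$. By Lemma~\ref{kneser}, the map $a\mapsto(a,(S_T(a))_T)$ embeds $A$ into $B$. Let $\ph$ be a partial isomorphism of $A$, and extend it to a permutation $\pi$ of the set $A$. For each $T$ choose a permutation $\sigma_T$ of $\Omega_m$ mapping $S_T(a)$ to $S_{\pi T}(\ph a)$ for all $a\in T\cap D(\ph)$. Then
\[
(a,S)\mapsto(\pi a,S'),\qquad S'(\pi T)=\sigma_T(S(T)),
\]
is an automorphism of $B$ extending $\ph$.
\done{Theorem \ref{main} a}

For b) we use the following graph. Its core is a cyclic arrangement of three half graphs. A single half graph is the example behind the lower bound in [Hr].

\head{Definition:}
The graph $A_N$ has three parts $A^i$, $i\in\mathbb Z/3$, and the following $33N$ vertices.
\begin{itemize}
\item Each $A^i$ contains {\em pins} $a^i_1,\dots,a^i_N$, a {\em pool} $P^i$ of $N$ vertices, and a set $G^i$ of $N$ {\em ghosts}.
\item For each ordered pair $i\ne j$ and each $e\in\{0,1\}$ there are $N$ {\em test edges $(u,v)$ of kind $ije$}, with $u\in A^i$ and $v\in A^j$. Each test edge has two vertices of its own.
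\end{itemize}
Vertices other than pins are called {\em late}. Besides the test edges, $A_N$ has exactly the following edges.
\begin{itemize}
\item The pin $a^{i+1}_s$ is joined to $a^i_t$ for all $t>s$, and to all late vertices of $A^i$.
\item If $(u,v)$ is a test edge of kind $ij1$, then $u$ is joined to all of $P^j$.
\end{itemize}

The graph $A_N$ is triangle-free. Indeed, a triangle would meet all three parts. The pins adjacent to a given late vertex lie in one part, and so do the late vertices adjacent to a given pin. So a triangle consists only of pins or only of late vertices. Three pins would give indices $t_1>t_2>t_3>t_1$. Among the late vertices, the second ends of test edges have degree one, and the remaining vertices form a bipartite graph.

\head{Definition:}
Let $X$ be a tripartite graph with parts $X^i$, $i\in\mathbb Z/3$. Let $\xi$ be a random map $A_N\to X$ which sends $A^i$ into $X^i$ and edges to edges. We call $\xi$ {\em invariant} if $(\xi(a))_{a\in D(\ph)}$ and $(\xi(\ph a))_{a\in D(\ph)}$ have the same law for every part-preserving partial isomorphism $\ph$ of $A_N$.

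\begin{Lemma}\label{core}
There is $c_1>0$ such that the following holds for all large $N$. If $X$ is triangle-free and there is an invariant random map $A_N\to X$, then some part of $X$ has at least $\exp(c_1N^{19/18})$ vertices.
\end{Lemma}

\head{Lemma \ref{core} implies Theorem \ref{main} b):}
Put $N=\lfloor(n-m+3)/33\rfloor$. Join $A_N$ completely to a clique $K$ of size $m-3$, and add isolated vertices to get a $K_m$-free graph $A$ with $n$ vertices. Let $B$ be a $K_m$-free witness for $A$. Let each $X^i$ be a copy of the common neighbourhood of $K$ in $B$ (all of $B$ if $m=3$), with the edges between different parts taken from $B$. Then $X$ is triangle-free.

Let $\Gamma$ be the pointwise stabiliser of $K$ in ${\rm Aut}(B)$, and let $\xi$ be the restriction to $A_N$ of a uniformly random $g\in\Gamma$. Every partial isomorphism of $A_N$ extends to some $f\in\Gamma$, and $g\circ f$ is again uniform. So $\xi$ is invariant, and $|B|\ge\exp(c_1N^{19/18})$.
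\done{Theorem \ref{main} b}

The proof of Lemma~\ref{core} needs three preparatory lemmas.

\head{Notation:}
Random variables take finitely many values. We write $H$ for entropy, $I$ for mutual information, ${\rm KL}(P\|Q)$ for relative entropy, and $\|P-Q\|=\max_E|P(E)-Q(E)|$. Two laws are {\em within $\eps$} if this distance is at most $\eps$. If $Q$ is the law of a pair $(x,y)$, then $I(Q)=I(x;y)$. A variable is {\em generated from} $x$ if it is a function of $x$ and of new independent randomness.

Besides the chain rule and data processing we use Pinsker's inequality $2\|P-Q\|^2\le{\rm KL}(P\|Q)$ and the standard inequalities
\begin{gather}
\E_Pf\le{\rm KL}(P\|Q)+\log\E_Qe^f,\label{dv}\\
P\{\log(P/Q)>t\}\le({\rm KL}(P\|Q)+1)/t\qquad(t>0).\label{tail}
\end{gather}
The second is Markov's inequality, since the negative part of $\log(P/Q)$ has $P$-mean at most 1. Finally, if $t$ and $y$ are independent given $(x,w)$, the chain rule gives
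\begin{equation}\label{mono}
I(x;y\mid w,t)=I(x;y\mid w)-I(t;y\mid w).
\end{equation}

\head{Definition:}
Let $(x,y)$ have law $Q$ on $X\times Y$, and let $L$ be a positive integer. Let $\delta_L(Q)$ be the maximum, over all $g:X\to\{1,\dots,L\}$, of the distance between the law of $(g(x),y)$ and the product of its marginals. Equivalently, if $\nu$ is the law of $y$,
\[
\delta_L(Q)=\max\ \E\big[f_{g(x)}(y)-\E_\nu f_{g(x)}\big],
\]
where the maximum is over all such $g$ and all $f_1,\dots,f_L:Y\to[0,1]$. We write $Q^{\top}$ for the law of $(y,x)$. Note that $|\delta_L(Q)-\delta_L(Q')|\le3\|Q-Q'\|$.

\begin{Lemma}\label{sample}
Let $(x,y)$ have law $Q$, and let $w$ be generated from $x$ with $I(w;x)\le\ell$. For every $t>0$, the law of $(w,y)$ is within $\delta_L(Q)+2(\ell+1)/t+2e^t/L$ of the product of its marginals.
\end{Lemma}

\head{Proof:}
For suitable functions $f_w:Y\to[0,1]$ the distance equals $\E\,\psi(w,x)$, where
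\[
\psi(w,x)=\sum_yQ(y\mid x)f_w(y)-\E_\nu f_w\in[-1,1].
\]
Take independent samples $w_1,\dots,w_L$ from the law of $w$, independent of $(w,x)$. Put $\psi^*(x)=\max_l\psi(w_l,x)$. For each choice of the samples, $\E_x\psi^*(x)\le\delta_L(Q)$.

If $w$ were independent of $x$, the event $\psi(w,x)>\psi^*(x)$ would have probability at most $1/L$, by symmetry. By (\ref{tail}), we have $P(w\mid x)\le e^tP(w)$ except with probability $(\ell+1)/t$. So the event has probability at most $(\ell+1)/t+e^t/L$. As $\psi-\psi^*\le2$, the lemma follows.
\done{Lemma}

The next lemma is a variant of a theorem of Kelley, Lovett and Meka [KLM], which goes back to the sifting and positivity arguments of Kelley and Meka [KM]. We prove the form we need by their method.

\head{Definition:}
Let $s$ be a positive even integer and $d=10s(s+1)$. Let $X,Y$ be finite probability spaces. A {\em density} is a non-negative function of mean 1. A function $a(x)b(y)$ is a {\em large rectangle} if $a\le e^{s+1}$ and $b\le e^d$ are densities on $X$ and $Y$. A function $U:X\times Y\to[0,e^s]$ is {\em spread} if $\E_x\E_y\,a(x)U(x,y)b(y)\le1$ for all large rectangles. We put $Y_U=\{y\mid\E_xU(x,y)\ge0.95\}$.

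\begin{Lemma}\label{count}
Let $U$ on $X\times Y$ and $V$ on $X\times Z$ be spread.

\noindent a) The set $Y\setminus Y_U$ has measure at most $20(1-\E U+e^{s-d})$.

\noindent b) The set of $(y,z)\in Y_U\times Z_V$ with $\E_xU(x,y)V(x,z)=0$ has product measure at most $e^{-s}$.
\end{Lemma}

\head{Proof:}
For every density $a\le e^{s+1}$, the set of $y$ with $\E_xa(x)U(x,y)>1$ has measure less than $e^{-d}$. Otherwise its normalised indicator function $b$ would contradict spreadness.

Put $\deg(y)=\E_xU(x,y)$. Taking $a=1$ we get $\E(\deg-1)_+\le e^{s-d}$. Hence $\E(1-\deg)_+\le1-\E U+e^{s-d}$, and a) follows by Markov's inequality.

For b) let $\tilde U(x,y)=U(x,y)/\deg(y)$ if $y\in Y_U$, and $\tilde U(x,y)=1$ otherwise. Each $\tilde U(\cdot,y)$ is a density bounded by $e^{s+1}$. Put $k(y,y')=\E_x\tilde U(x,y)\tilde U(x,y')$. Then $0\le k\le e^{s+1}$. For fixed $y'$ we have $k(y,y')\le1/0.95$ outside a set of $y$ of measure at most $e^{-d}$. Therefore
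\[
\E k^{10s}\le0.95^{-10s}+1\le3^s.
\]
All moments of $k-1$ are non-negative, because
\[
\E(k-1)^j=\E_{x_1,\dots,x_j}\Big(\E_y\prod_{i\le j}(\tilde U(x_i,y)-1)\Big)^2.
\]
So the binomial theorem gives $\E k^{10s}\ge\binom{10s}s\E(k-1)^s\ge10^s\,\E(k-1)^s$, whence $\E(k-1)^s\le e^{-s}$. The same holds for $\tilde V$. By the Cauchy--Schwarz inequality,
\begin{multline*}
\E_{y,z}\big(\E_x\tilde U(x,y)\tilde V(x,z)-1\big)^s\\
=\E_{x_1,\dots,x_s}\Big(\E_y\prod_i(\tilde U(x_i,y)-1)\Big)\Big(\E_z\prod_i(\tilde V(x_i,z)-1)\Big)\le e^{-s}.
\end{multline*}
The integrand on the left is non-negative, and it equals 1 on the set in b).
\done{Lemma}

\begin{Lemma}\label{triangle}
There are constants $\alpha,C>0$ with the following property. Let $r\ge1$ and $L\ge\exp(Cr^4)$ be integers. Let $X,Y,Z$ be the parts of a tripartite graph, with probability measures $\mu_X,\mu_Y,\mu_Z$. Let $Q_{XY},Q_{XZ},Q_{YZ}$ be couplings of the corresponding pairs of measures. Suppose that each of these couplings $Q$ satisfies:
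\begin{enumerate}
\item the non-edges have probability at most $\alpha$;
\item $I(Q)\le r$;
\item $\delta_L(Q)\le\alpha$ and $\delta_L(Q^\top)\le\alpha$.
\end{enumerate}
Then the graph contains a triangle.
\end{Lemma}

\head{Proof:}
We cut $Q_{XY}$ and $Q_{XZ}$ simultaneously into pieces which are nearly spread. Decompositions of this general kind appear in [AFKLM]. We need in addition that the two pieces are chosen almost independently of each other.

Put $\eps=1/1000$, $\alpha=\eps/2$, $s=4000r$ and $d=10s(s+1)$. Let $0<\gamma\le\eps^2/2$ be an absolute constant, to be fixed in Claim 2. Put $\eta=\gamma/r$ and $\ell=2r/\eta^3=2r^4/\gamma^3$. Apply Lemma~\ref{sample} with $t=8(\ell+1)/\eps$. If $C$ is large enough in terms of $\gamma$, it gives:
\begin{itemize}
\item[$(*)$] Suppose a variable is generated from one coordinate of one of the three couplings, and has mutual information at most $\ell$ with that coordinate. Then its joint law with the other coordinate is within $\eps$ of the product of the marginals.
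\end{itemize}

Let $(x,y)$ have law $Q_{XY}$ and $(x,z)$ law $Q_{XZ}$, with $y$ and $z$ independent given $x$. A {\em scheme} consists of a variable $w$ generated from $x$, a variable $p$ generated from $(w,x,y)$, and a variable $q$ generated from $(w,x,z)$. Thus $(y,p)$ and $(z,q)$ are independent given $(w,x)$. The {\em cost} of the scheme is $\Phi=\Phi_1+\eta\Phi_2+\eta^3\Phi_3$, where
\begin{align*}
\Phi_1&=I(x;y\mid w,p)+I(x;z\mid w,q),\\
\Phi_2&=I(x;p\mid w)+I(x;q\mid w),\\
\Phi_3&=I(x;w)+I(x,y;p\mid w)+I(x,z;q\mid w).
\end{align*}
The constant scheme costs at most $2r$. Fix a scheme whose cost $\Phi$ is at most $2r$ and exceeds the infimum of all costs by at most $r\eta^2$. Then $\Phi_1\le2r$, $\Phi_2\le2r/\eta$ and $\Phi_3\le\ell$. Write $P$ for the joint law of all six variables, and put $\omega=(w,p,q)$.

\head{Claim 1:} $I(q;y,p\mid w)\le3\gamma$ and $I(p;z,q\mid w)\le3\gamma$.

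\head{Proof of Claim 1:}
Generate $q'$ from $(w,x)$ according to $P(q\mid w,x)$. Replacing $w$ by $w'=(w,q')$ gives another scheme. Moreover $(w,x,y,p,q')$ has the same law as $(w,x,y,p,q)$.

By (\ref{mono}), none of the six conditional informations in the cost increases. The term $I(x;y\mid w,p)$ drops by $I(q;y\mid w,p)$, and the term $I(x;p\mid w)$ drops by $I(q;p\mid w)$. The term $I(x;w)$ grows by $I(x;q\mid w)\le2r/\eta$. So the new cost is at most
\[
\Phi-\eta I(q;y,p\mid w)+2r\eta^2.
\]
It is also at least $\Phi-r\eta^2$. Hence $I(q;y,p\mid w)\le3r\eta=3\gamma$. The other inequality is symmetric.
\done{Claim 1}

For each value of $\omega$ of positive probability, equip $X,Y,Z$ with the measures $P(x\mid\omega)$, $P(y\mid\omega)$, $P(z\mid\omega)$.

\head{Claim 2:}
If $\gamma$ is small enough, there are spread functions $U_\omega$ on $X\times Y$ and $V_\omega$ on $X\times Z$, supported on edges, such that the averages over $\omega$ of $1-\E U_\omega$ and of $1-\E V_\omega$ are at most $3\eps$.

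\head{Proof of Claim 2:}
By symmetry it suffices to treat $U_\omega$. Fix $\omega$ for the moment. Let $Q$ be the conditional law of $(x,y)$, let $\mu,\nu$ be its marginals, and put $M=Q/(\mu\otimes\nu)$.

The convex hull of the large rectangles is compact and contains the constant function 1. Choose a finite convex combination $R=\sum_t\pi_ta_t(x)b_t(y)$ of large rectangles which maximises $g_\omega=\E_Q\log R$. Then $g_\omega\ge0$, and $R>0$ on the support of $Q$. Differentiating along the segment from $R$ to a large rectangle $ab$ gives
\begin{equation}\label{first}
\E_Q[ab/R]\le1.
\end{equation}

We show that $g_\omega$ is small on average. Generate an index $t$ from $(x,y)$, with probabilities $\pi_ta_t(x)b_t(y)/R(x,y)$. The relative entropy of the law of $(t,x,y)$ with respect to $\pi_t\,a_t(x)\mu(x)\,b_t(y)\nu(y)$ is $\E_Q\log(M/R)=I(Q)-g_\omega$. By the chain rule it also equals
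\[
I(x;y\mid t)+{\rm KL}(P_t\|\pi)+\E_t{\rm KL}(P_{x|t}\|a_t\mu)+\E_t{\rm KL}(P_{y|t}\|b_t\nu),
\]
where $P_t$, $P_{x|t}$, $P_{y|t}$ are the law of $t$ and the conditional laws of $x$ and $y$. All four terms are non-negative. So, still for fixed $\omega$,
\begin{align*}
I(x;y\mid t)&\le I(Q)-g_\omega,\\
I(x;t)&=\E\log a_t(x)+\E_t{\rm KL}(P_{x|t}\|a_t\mu)\le s+1+I(Q),\\
I(x,y;t)&\le\E\log\big(a_t(x)b_t(y)/R(x,y)\big)\le s+1+d.
\end{align*}

Now take the scheme $(w',p,q)$ from Claim 1. Generate $t$ as above, with $(w,p,q')$ in the role of $\omega$, and replace $p$ by $(p,t)$. This is again a scheme, since $(p,t)$ is generated from $(w',x,y)$. The average of $I(Q)$ over $\omega$ is $I(x;y\mid\omega)\le\Phi_1\le2r$. So the cost of this scheme is at most
\[
\Phi+2r\eta^2-\E_\omega g_\omega+\eta(s+1+2r)+\eta^3(s+1+d).
\]
It is at least $\Phi-r\eta^2$. As $s=O(r)$ and $d=O(r^2)$, we get $\E_\omega g_\omega=O(\gamma)$ with an absolute constant. We fix $\gamma$ so small that this bound gives $\E_\omega g_\omega\le\eps^2/4$.

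Define $U_\omega=M\min(1,1/R)$ on the edges where $0<M\le e^s$, and $U_\omega=0$ elsewhere. It is spread by (\ref{first}). The inequality $(\sqrt u-1)^2\le u-1-\log u$, together with (\ref{first}) for $a=b=1$, gives $\E_Q(R^{-1/2}-1)^2\le g_\omega$. Since $(1-1/R)_+\le2|1-R^{-1/2}|$, we obtain
\[
1-\E U_\omega\le2\sqrt{g_\omega}+Q\{\mbox{non-edges}\}+Q\{M>e^s\}.
\]
By (\ref{tail}), the average of the right side is at most $\eps+\alpha+(2r+1)/s\le3\eps$.
\done{Claim 2}

We bring in the third coupling by defining a new law
\[
P'(w,p,q,y,z)=P(w)\,Q_{YZ}(y,z)\,P(p\mid w,y)\,P(q\mid w,z).
\]
Conditional laws given events of probability zero are chosen arbitrarily. Under $P'$ the variable $w$ is independent of $(y,z)$. So two applications of (\ref{mono}) show that $I(y;z\mid\omega)\le r$ under $P'$.

\head{Claim 3:}
The laws of $(\omega,y)$ under $P$ and $P'$ are within $4\eps$. The same holds for $(\omega,z)$.

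\head{Proof of Claim 3:}
By $(*)$, $P(w,y)$ is within $\eps$ of $P(w)\mu_Y(y)$, and $P(w,z)$ is within $\eps$ of $P(w)\mu_Z(z)$. Hence $P'(w,q,y,z)$ is within $\eps$ of $P(w,q,z)Q_{YZ}(y\mid z)$.

In this last law $(w,q)$ is generated from $z$, and $I(w,q;z)\le\Phi_3\le\ell$. By $(*)$, its marginal on $(w,q,y)$ is within $\eps$ of $P(w,q)\mu_Y(y)$. This in turn is within $\eps$ of $P(q\mid w)P(w,y)$.

Generating $p$ according to $P(p\mid w,y)$, we see that $P'(\omega,y)$ is within $3\eps$ of $P(q\mid w)P(w,p,y)$. By Claim 1 and Pinsker's inequality, the latter is within $\sqrt{3\gamma/2}\le\eps$ of $P(\omega,y)$. The argument for $z$ is symmetric.
\done{Claim 3}

Sample $(\omega,y,z)$ from $P'$. If $P(\omega)=0$, take $Y_{U_\omega}$ and $Z_{V_\omega}$ to be empty. We list five conditions, each with a bound on the probability that it fails.
\begin{enumerate}
\item $yz$ is an edge. The bound is $\eps$.
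\item $y\in Y_{U_\omega}$ and $z\in Z_{V_\omega}$. The bound is $2(80\eps+4\eps)$, by Lemma~\ref{count} a) and Claims 2 and 3.
\item $P'(\omega,y)\le2P(\omega,y)$, $P'(\omega,z)\le2P(\omega,z)$ and $P'(\omega)\ge P(\omega)/2$. The bound is $8\eps+8\eps+4\eps$, by Claim 3.
\item $P'(y,z\mid\omega)\le e^{s/2}P'(y\mid\omega)P'(z\mid\omega)$. The bound is $2(r+1)/s\le\eps$, by (\ref{tail}).
\item There is an $x$ with $U_\omega(x,y)V_\omega(x,z)>0$. Conditions 3 and 4 imply $P'(y,z\mid\omega)\le16e^{s/2}P(y\mid\omega)P(z\mid\omega)$. So by Lemma~\ref{count} b), the probability that 2, 3 and 4 hold but 5 fails is at most $16e^{-s/2}\le\eps$.
\end{enumerate}
These bounds add up to $191\eps<1$. Thus all five conditions hold for some $(\omega,y,z)$, and 1 and 5 give a triangle.
\done{Lemma}

\head{Proof of Lemma \ref{core}:}
Let $\xi:A_N\to X$ be invariant, and let $h\ge1$ be such that $|X^i|\le e^h$ for all $i$. With $\alpha$ and $C$ from Lemma~\ref{triangle}, put
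\begin{gather*}
r=\lceil9h/N\rceil,\qquad L=\lceil\exp(Cr^4)\rceil,\qquad\beta=\alpha/360,\\
\lambda=\frac{4\log L}\beta,\qquad T=\Big\lceil\frac{24h}{\beta^2}\Big\rceil+1,\qquad\sigma=\frac{2T\lambda^2}{N^2}.
\end{gather*}
Then $\lambda=O(r^4)$, $T=O(rN)$ and $\sigma=O(r^9/N)$. So there is an absolute constant $c_2>0$ such that $r^{18}\le c_2N$ implies
\begin{equation}\label{small}
\sqrt\sigma\le\beta/16,\qquad 12N\sigma^2+4\sigma\log(2L)\le\beta^2/2.
\end{equation}
We assume (\ref{small}) and find a triangle in $X$. This proves the lemma: if $X$ is triangle-free, then $r>(c_2N)^{1/18}$, and $h\ge(r-1)N/9$.

A {\em transcript} $\theta$ is a random sequence produced by a fixed list of steps, each of one of two kinds.
\begin{itemize}
\item The $t$-th {\em pinning} appends the three values $\xi(a^i_t)$, $i\in\mathbb Z/3$.
\item A {\em query to part $j$} is given by functions $f_{\theta,1},\dots,f_{\theta,L}:X^j\to[-1,1]$ for every conceivable value $\theta$ of the transcript so far. It appends a random index $l$, chosen with probability proportional to $\exp(\lambda f_{\theta,l}[P^j])$. Here $f[S]$ denotes the average of $f\circ\xi$ over the set $S$.
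\end{itemize}
We allow at most $N$ pinnings and at most $T$ queries. A query is the exponential mechanism of McSherry and Talwar [MT]. Bounding the number of noisy updates by an entropy is an idea of Hardt and Rothblum [HR], and using privacy in order to reuse a sample is due to Dwork et al.\ [DFHPRR]. Our estimate (\ref{delta}) below uses the conditional mutual information argument of Steinke and Zakynthinou [SZ].

We need two facts about the law $\rho_l\propto e^{\lambda z_l}$ defined by scores $z_1,\dots,z_L$. First, $\lambda\E_\rho z+H(\rho)=\log\sum_le^{\lambda z_l}$, so
\begin{equation}\label{gibbs}
\E_\rho z\ge\max_lz_l-\beta/4.
\end{equation}
Second, let $\rho'$ be defined by scores $z'_l$ with $|z_l-z'_l|\le\Delta$ for all $l$. Put $\psi=\lambda(z'-z)$. Hoeffding's lemma gives
\begin{equation}\label{hoeff}
{\rm KL}(\rho\|\rho')=\log\E_\rho e^{\psi-\E_\rho\psi}\le\lambda^2\Delta^2/2.
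\end{equation}

The law of $\theta$ given $\xi$ depends only on the values of $\xi$ on the pools and on the pins used. If we change the value at a single pool vertex, each score changes by at most $2/N$. By (\ref{hoeff}) and the chain rule, the two laws of $\theta$ then have relative entropy at most $\sigma$. We refer to this as {\em stability}.

Let $Q^{ije}_\theta$ be the conditional law of $(\xi(u),\xi(v))$ given $\theta$, for a test edge $(u,v)$ of kind $ije$. Let $\mu^j_\theta$ be the conditional law of the image of a ghost in $A^j$. Apply invariance to partial isomorphisms fixing all pins and pool vertices. We find that these laws do not depend on the chosen test edge or ghost, and that
\begin{itemize}
\item $Q^{ij0}_\theta$ has marginals $\mu^i_\theta$ and $\mu^j_\theta$, and $Q^{ji0}_\theta=(Q^{ij0}_\theta)^\top$;
\item the second marginal of $Q^{ij1}_\theta$ is $\mu^j_\theta$.
\end{itemize}

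\head{Claim 4:} Let $\theta$ be a transcript and $i\ne j$.

\noindent a) If $(u,v)$ is a test edge of kind $ij1$ and $p\in P^j$, then the laws of $(\theta,\xi(u),\xi(v))$ and $(\theta,\xi(u),\xi(p))$ are within $\sqrt\sigma$.

\noindent b) $\E_\theta\|Q^{ij0}_\theta-Q^{ij1}_\theta\|\le\beta$.

\head{Proof of a):}
Exchanging $p$ and $v$ is an automorphism of the subgraph formed by the pins, the pools, $u$ and $v$. So $(\theta,\xi(u),\xi(p))$ has the law of $(\tilde\theta,\xi(u),\xi(v))$, where $\tilde\theta$ is produced with $\xi(v)$ in place of $\xi(p)$. Now use stability and Pinsker's inequality.

\head{Proof of b):}
Given $\xi$, let $K_\xi$ be the law of the transcript. Let $K'_\xi$ be the law obtained by running the same steps with each $G^k$ in place of $P^k$. We first bound $\kappa=\E\,{\rm KL}(K_\xi\|K'_\xi)$.

Consider one query, say to part $k$. Let $\vartheta$ be the transcript before it, produced with the pools, and put
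\[
\Delta=\max_l\big|f_{\vartheta,l}[P^k]-f_{\vartheta,l}[G^k]\big|.
\]
Match the pool vertices $p$ bijectively with ghosts $p'$ of the same part. Choose $3N$ independent uniform signs $\zeta=(\zeta_p)$. Produce $\vartheta^\zeta$ like $\vartheta$, but with $p'$ in place of $p$ whenever $\zeta_p=-1$. Exchanging matched pairs is an automorphism of the subgraph formed by the pins, pools and ghosts. So $\Delta$ has the same law as $F(\xi,\zeta,\vartheta^\zeta)$, where
\[
F(\xi,\zeta,\vartheta)=\max_l\Big|\frac1N\sum_{p\in P^k}\zeta_p\big(f_{\vartheta,l}(\xi(p))-f_{\vartheta,l}(\xi(p'))\big)\Big|.
\]
For fixed $\xi$ and $\vartheta$, each of these $L$ normalised sums $S$ satisfies $\E_\zeta e^{tS}\le e^{2t^2/N}$ for all real $t$. Averaging over a centred Gaussian $t$ of variance $N/8$ gives $\E_\zeta e^{NS^2/16}\le\sqrt2$. Hence $\E_\zeta e^{NF^2/16}\le2L$.

By the independence of the signs and by stability,
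\[
I(\zeta;\vartheta^\zeta\mid\xi)\le\sum_pI\big(\zeta_p;\vartheta^\zeta\mid\xi,(\zeta_q)_{q\ne p}\big)\le3N\sigma.
\]
Given $\xi$, apply (\ref{dv}) to the law of $(\zeta,\vartheta^\zeta)$ and the product of its marginals. This yields
\begin{equation}\label{delta}
\E\Delta^2\le\frac{16}N\big(3N\sigma+\log(2L)\big).
\end{equation}
Summing over the queries by the chain rule, and using (\ref{hoeff}) and (\ref{small}), we get
\[
\frac\kappa N\le\frac{T\lambda^2}{2}\cdot\frac{16}{N^2}\big(3N\sigma+\log(2L)\big)=12N\sigma^2+4\sigma\log(2L)\le\frac{\beta^2}2.
\]

Now choose $b\in\{0,1\}^N$ uniformly and independently of $(\xi,\theta)$. Let $W_k$ be the image under $\xi$ of the $k$-th test edge of kind $ijb_k$. Let $W$ consist of $W_1,\dots,W_N$ and of the values of $\xi$ on all pins and ghosts. No pool vertex is involved here, so by invariance $W$ is independent of $b$. The law $K'_\xi$ is a function of $W$. Therefore
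\[
\sum_kI(b_k;\theta,W_k)\le I(b;\theta,W)=I(b;\theta\mid W)\le I(b,\xi;\theta\mid W)\le\kappa.
\]
The law of $\theta$ does not depend on $b_k$, and given $\theta$ and $b_k=e$ the law of $W_k$ is $Q^{ije}_\theta$. So by Pinsker's inequality each of the $N$ terms on the left is at least $\frac12\big(\E_\theta\|Q^{ij0}_\theta-Q^{ij1}_\theta\|\big)^2$. This proves b).
\done{Claim 4}

\head{Claim 5:} There is a transcript $\theta$ such that
\[
\E_\theta\,\delta_L(Q^{ij1}_\theta)\le\beta\quad\mbox{for all }i\ne j,\qquad\sum_j\E_\theta\,I(Q^{j+1,j,1}_\theta)\le\frac{3h}N.
\]

\head{Proof of Claim 5:}
The number $\Psi=\sum_j\E_\theta H(\mu^j_\theta)$ lies in $[0,3h]$, and none of its terms increases when a step is added. We start with the empty transcript. If the first condition fails, we shall add a query which lowers $\Psi$ by at least $\beta^2/8$. If only the second fails, we shall add a pinning which lowers $\Psi$ by more than $3h/N$. So at every moment at most $T-1$ queries and at most $N-1$ pinnings have been made. The next step is therefore allowed, and the process stops.

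Suppose that $\E_\theta\delta_L(Q^{ij1}_\theta)>\beta$, and let $(u,v)$ be a test edge of kind $ij1$. There are maps $g_\theta:X^i\to\{1,\dots,L\}$ and functions $f_{\theta,l}:X^j\to[-1,1]$ of $\mu^j_\theta$-mean zero such that
\[
\E\,f_{\theta,g_\theta(\xi(u))}(\xi(v))>\beta.
\]
For values $\theta$ of probability zero take $f_{\theta,l}=0$. Claim 4 a), averaged over $p\in P^j$, gives $\E\max_lf_{\theta,l}[P^j]>\beta-2\sqrt\sigma$. Add the query given by these functions, and let $l$ be its answer. By (\ref{gibbs}), and by Claim 4 a) for the longer transcript,
\[
\E\,f_{\theta,l}(\xi(v))>\beta-\beta/4-4\sqrt\sigma\ge\beta/2.
\]
This expectation would be zero if $l$ and $\xi(v)$ were independent given $\theta$. So Pinsker's inequality gives $I(l;\xi(v)\mid\theta)\ge2(\beta/4)^2=\beta^2/8$. The $j$-th term of $\Psi$ drops by this mutual information.

Suppose that the second condition fails after $t-1$ pinnings. Let $(u,v)$ be a test edge of kind $(j+1,j,1)$, and let $p'\in G^j$. The map $u\mapsto a^{j+1}_t$, $v\mapsto p'$, together with the identity on the pools and on the pins used so far, is a partial isomorphism of $A_N$. Hence
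\[
I\big(\xi(a^{j+1}_t);\xi(p')\mid\theta\big)=\E_\theta\,I(Q^{j+1,j,1}_\theta).
\]
The $t$-th pinning lowers the $j$-th term of $\Psi$ by at least this amount, for each $j$. So it lowers $\Psi$ by more than $3h/N$.
\done{Claim 5}

Take the transcript from Claim 5. The sum of the twelve quantities $\delta_L(Q^{ij1}_\theta)$ and $\|Q^{ij0}_\theta-Q^{ij1}_\theta\|$ has mean at most $12\beta$. By Markov's inequality we can fix a value of $\theta$ for which each of them is at most $36\beta$, and for which $I(Q^{j+1,j,1}_\theta)\le9h/N\le r$ for all $j$.

The law $Q^{j+1,j,1}_\theta$ is supported on edges. Its second marginal is $\mu^j_\theta$, and its first marginal is within $36\beta$ of $\mu^{j+1}_\theta$. Using an optimal coupling, generate from the first coordinate a variable with law $\mu^{j+1}_\theta$ which differs from it with probability at most $36\beta$, and substitute it for that coordinate. We obtain a coupling $Q_j$ of $\mu^{j+1}_\theta$ and $\mu^j_\theta$ within $36\beta$ of $Q^{j+1,j,1}_\theta$.

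The non-edges have $Q_j$-probability at most $36\beta\le\alpha$, and $I(Q_j)\le r$ by data processing. Also $\delta_L(Q_j)\le36\beta+3\cdot36\beta\le\alpha$. Passing through $(Q^{j+1,j,0}_\theta)^\top=Q^{j,j+1,0}_\theta$, we see that $Q_j^\top$ is within $108\beta$ of $Q^{j,j+1,1}_\theta$. So $\delta_L(Q_j^\top)\le36\beta+3\cdot108\beta=\alpha$. The three couplings $Q_j$ satisfy the hypotheses of Lemma~\ref{triangle}, and $X$ contains a triangle.
\done{Lemma \ref{core}}

Herwig [Hg2] also proved the extension theorem for the classes underlying the Henson digraphs, and both of our bounds carry over to them. Digraphs are irreflexive and antisymmetric. If $\FF$ is a family of finite tournaments, a digraph is {\em $\FF$-free} if no member of $\FF$ embeds into it. Define witnesses and the number $e_\FF(n)$ as for graphs.

\begin{Theorem}\label{di}
Let $\FF$ be a non-empty family of finite tournaments, each with at least three vertices.

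\noindent a) If all members of $\FF$ have at most $m$ vertices, then $e_\FF(n)\le2^{O(n^{m-1})}$, with a constant depending only on $m$.

\noindent b) If a smallest member of $\FF$ has $m$ vertices and $n-m\ge n_0$, then $e_\FF(n)\ge\exp(c\,(n-m)^{19/18})$.
\end{Theorem}

\head{Proof of a):}
We may assume that $\FF$ is finite. Let $A$ be $\FF$-free with $n$ vertices. A {\em placement} is an injective map $\iota:F\to A$ with $F\in\FF$. Let $G_\iota$ be the graph on $F$ whose edges are the pairs whose arc is preserved by $\iota$. It is not complete, so Lemma~\ref{kneser} applies to it.

The vertices of $B$ are the triples $(a,f,S)$ of the following form: $a\in A$, $f:A\setminus\{a\}\to\mathbb Z/3$, and $S$ assigns an $(|F|-1)$-element subset of $\Omega_{|F|}$ to every placement $\iota:F\to A$ with $a\in\iota F$. There are $2^{O(n^{m-1})}$ such triples. The first two coordinates follow the valuation construction of [EHKN, HKN]. Put an arc from $(a,f,S)$ to $(b,f',S')$ if
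\begin{itemize}
\item $a\ne b$ and $f(b)-f'(a)=1$, and
\item $S(\iota)\cap S'(\iota)=\emptyset$ for every placement $\iota$ mapping some arc to $(a,b)$.
\end{itemize}
The first condition makes $B$ a digraph. The first coordinates of a copy of $F\in\FF$ in $B$ would define a placement $\iota$ for which the $|F|$ sets $S(\iota)$ are pairwise disjoint. So $B$ is $\FF$-free.

Let $f_a(b)=1$ if $(a,b)$ is an arc of $A$, and $f_a(b)=0$ otherwise. Let $S_a(\iota)=S_{G_\iota}(\iota^{-1}a)$. Then $a\mapsto(a,f_a,S_a)$ embeds $A$ into $B$.

Extend a partial isomorphism $\ph$ of $A$ to a permutation $\pi$. For each unordered pair $\{a,b\}$ choose $k_{\{a,b\}}\in\mathbb Z/3$ so that $k_{\{a,b\}}=f_{\pi a}(\pi b)-f_a(b)$ whenever $a\in D(\ph)$. If both points lie in $D(\ph)$, the two requirements agree, because $\ph$ is a partial isomorphism. The graphs $G_\iota$ and $G_{\pi\iota}$ coincide on $\iota^{-1}D(\ph)$. So Lemma~\ref{kneser} gives a permutation $\sigma_\iota$ mapping $S_a(\iota)$ to $S_{\pi a}(\pi\iota)$ for all $a\in\iota F\cap D(\ph)$. The map $(a,f,S)\mapsto(\pi a,f',S')$, where
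\[
f'(\pi b)=f(b)+k_{\{a,b\}},\qquad S'(\pi\iota)=\sigma_\iota(S(\iota)),
\]
is an automorphism of $B$ extending $\ph$.

\head{Proof of b):}
Take a smallest $F\in\FF$ and three of its vertices $t_i$, $i\in\mathbb Z/3$. Let $K$ be the rest of $F$, and put $N=\lfloor(n-m+3)/33\rfloor$. Join $A_N$ completely to $K$. Orient all edges as in $F$, with the vertices of $A^i$ in the role of $t_i$, and add isolated vertices up to $n$. The resulting digraph contains no tournament with $m$ vertices, so it is $\FF$-free.

Let $B$ be an $\FF$-free witness. Let $X^i$ be a copy of the set of vertices of $B$ which have the same arcs to and from $K$ as $t_i$. Join $x\in X^i$ and $y\in X^j$ if $B$ has an arc between them directed like the arc between $t_i$ and $t_j$. A triangle in $X$ would give a copy of $F$ in $B$. As for graphs, a uniformly random automorphism of $B$ fixing $K$ pointwise gives an invariant map $A_N\to X$. Now apply Lemma~\ref{core}.
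\done{Theorem}

We have not determined the order of $\log e_m(n)$. For fixed $m$, Theorem~\ref{main} places it between $n^{19/18}$ and $n^{m-1}$, up to constant factors. The exponent $19/18$ comes from the powers of $r$ in Lemma~\ref{triangle} and Claim 4, and we do not expect it to be sharp. Whether $\log e_m(n)=\Theta(n^{m-1})$ remains open, even for $m=3$.

\subsection*{References}
{\parindent0pt\parskip5pt
[AFKLM] A. Abboud, N. Fischer, Z. Kelley, S. Lovett, R. Meka, New graph decompositions and combinatorial Boolean matrix multiplication algorithms, arXiv:2311.09095.

[BCHK] D. Bradley-Williams, P. J. Cameron, J. Hubi\v cka, M. Kone\v cn\'y, EPPA numbers of graphs, J. Combin. Theory Ser. B 170 (2025); arXiv:2311.07995.

[DFHPRR] C. Dwork, V. Feldman, M. Hardt, T. Pitassi, O. Reingold, A. Roth, Preserving statistical validity in adaptive data analysis, STOC 2015.

[EHKN] D. M. Evans, J. Hubi\v cka, M. Kone\v cn\'y, J. Ne\v set\v ril, EPPA for two-graphs and antipodal metric spaces, Proc. Amer. Math. Soc. 148 (2020).

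[Hg1] B. Herwig, Extending partial isomorphisms on finite structures, Combinatorica 15 (1995).

[Hg2] B. Herwig, Many $\omega$-categorical structures have the small index property, arXiv:math/9502206; see also Israel J. Math. 107 (1998).

[HKN] J. Hubi\v cka, M. Kone\v cn\'y, J. Ne\v set\v ril, All those EPPA classes (strengthenings of the Herwig--Lascar theorem), arXiv:1902.03855.

[HL] B. Herwig, D. Lascar, Extending partial automorphisms and the profinite topology on free groups, Trans. Amer. Math. Soc. 352 (2000).

[HO] I. Hodkinson, M. Otto, Finite conformal hypergraph covers and Gaifman cliques in finite structures, Bull. Symbolic Logic 9 (2003).

[HR] M. Hardt, G. N. Rothblum, A multiplicative weights mechanism for privacy-preserving data analysis, FOCS 2010.

[Hr] E. Hrushovski, Extending partial isomorphisms of graphs, Combinatorica 12 (1992), 411--416.

[KLM] Z. Kelley, S. Lovett, R. Meka, Explicit separations between randomized and deterministic Number-on-Forehead communication, arXiv:2308.12451.

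[KM] Z. Kelley, R. Meka, Strong bounds for 3-progressions, FOCS 2023.

[MT] F. McSherry, K. Talwar, Mechanism design via differential privacy, FOCS 2007.

[SZ] T. Steinke, L. Zakynthinou, Reasoning about generalization via conditional mutual information, COLT 2020.
\par}

\end{document}
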